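\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\Disp}{\operatorname{Disp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\BIJ}{\mathrm{BIJ}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\Z}{\mathbb{Z}}
\begin{document}
\title{Bijective term maps on finite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{s1}

Let $\Sigma$ be a finite set of function symbols, and $\bs
t=(t_1,\ldots,t_r)$ a list of terms built from $\Sigma$ and variables
$x_1,\ldots,x_k$. We call $\bs t$ a {\it term map}. Interpreting the
symbols as operations on a finite set $A$ turns $\bs t$ into a map
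$\bs t^A:A^k\to A^r$. The {\it dispersion} $\Disp_n(\bs t)$ is the
largest possible size of its image when $|A|=n$, and the {\it
spectrum} $\Spec(\bs t)$ is the set of $n\ge 2$ with $\Disp_n(\bs
t)=n^r$. If $k=r$ we call $\bs t$ {\it square}. Its spectrum then
consists of the $n\ge 2$ for which some interpretation on $n$ elements
makes $\bs t$ a bijection.

Riis and Gadouleau \cite{RiGa} introduced dispersion to study
communication networks in which several nodes must use the same coding
function. They proved that $\Disp_n(\bs t)$ has order $n^D$, where $D$
is the size of a minimum cut in the graph of subterms of $\bs t$. Riis
\cite{Riis} deduced that if $n^j<H(n)=o(n^{j+1})$, then one can decide
in polynomial time whether $\Disp_n(\bs t)\ge H(n)$ for all large $n$.
He also posed the {\it square bijectivity problem} $\BIJ$, which asks
whether a given square term map has nonempty spectrum, and its
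restriction $\BIJ_k$ to $k$ variables. He settled the case of one
output, and the variant in which all operations are scalar-linear over
a finite field. He left open whether $\BIJ$ is decidable, and likewise
$\BIJ_k$ for each~$k\ge 2$.

We prove that {\it $\BIJ$ is undecidable, and so is $\BIJ_k$ for every
$k\ge 3$}. This holds already for three terms in three variables built
from {\it one binary operation}, under the promise that the spectrum is
either empty or cofinite (Theorem \ref{main}). So Riis' theorem on
thresholds cannot be extended to $H(n)=n^3$. We also determine all
spectra of term maps: they are exactly the {\it first-order spectra
closed under multiplication} (Theorem \ref{spectra}). Our method does
not decide the remaining case~$k=2$.

Many questions about finite structures are known to be undecidable.
Those nearest to ours are the existence of a nontrivial finite model of
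an identity, by McKenzie \cite{McKe}, and the solvability of network
coding problems, by Li \cite{Li}. In both, an instance may demand that
two specified functions be {\it equal}. Bijectivity only demands that
certain values be {\it different}, and for linear interpretations it is
a Zariski open condition. Our task is therefore to make bijectivity
force equalities.

Section \ref{s2} fixes notation and recalls two theorems on finite
models. In \S\ref{s3} we carry out the main construction, which rests
on counting points in fibres. If three outputs of a bijection of $A^k$
coincide on the solution set $Z$ of some equation, then
$|Z|\le|A|^{k-2}$. A second bijection forces $Z$ to project onto
$A^{k-2}$, so each fibre of the projection is a single point. By
describing this point in two ways we can impose any identity in $k-2$
variables, without changing the set~$A$.

Section \ref{s4} applies this with $k=3$ to the word problem for finite
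semigroups, and then reduces to one binary operation. In \S\ref{s5} we
classify spectra, show that bijectivity on a set of fixed size is
NEXPTIME-complete, and discuss two variables.

Throughout, {\it algebras are finite and have at least two elements}.

\section{Terms, algebras and spectra}
\label{s2}

We set up our notation in \S\ref{s21}, following Riis \cite{Riis}, and
state the results of Gurevich and McKenzie that we need in
\S\ref{s22}. For universal algebra see McKenzie, McNulty and
Taylor~\cite{MMT}.

\subsection{Terms and algebras}
\label{s21}

\begin{dfn}
A {\it signature} $\Sigma$ is a finite set of function symbols, each
with an arity. Symbols of arity $0$ are {\it constants}. A
$\Sigma$-{\it algebra} is a finite set $A$ with $|A|\ge 2$, together
with an operation $s^A:A^j\to A$ for each $s\in\Sigma$ of arity $j$. A
term $f$ over $\Sigma$ whose variables are among $x_1,\ldots,x_m$
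defines a function $f^A:A^m\to A$.

We say that $A$ satisfies the {\it identity} $f=g$ if $f^A(a)=g^A(a)$
for all $a\in A^m$. It satisfies the {\it inequation} $f\ne g$ if
$f^A(a)\ne g^A(a)$ for all~$a\in A^m$.
\end{dfn}

When we discuss running times, terms are given as circuits, so that a
repeated subterm is stored once. This makes no difference to
decidability.

\begin{dfn}
A {\it term map} over $\Sigma$ with $k$ inputs and $r$ outputs is a
list $\bs t=(t_1,\ldots,t_r)$ of terms in $x_1,\ldots,x_k$. For a
$\Sigma$-algebra $A$, put $\bs t^A=(t_1^A,\ldots,t_r^A):A^k\to A^r$.
Define
\[
\Disp_n(\bs t)=\max_{|A|=n}\bigl|\bs t^A(A^k)\bigr|,\qquad
\Spec(\bs t)=\{n\ge 2:\Disp_n(\bs t)=n^r\}.
\]
If $k=r$ we call $\bs t$ {\it square of size} $k$. In this case $\bs
t^A$ is surjective if and only if it is bijective.

The {\it perfect dispersion problem} $\PD_r$ asks, for a signature and
a term map $\bs t$ with $r$ outputs, whether $\Spec(\bs
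t)\ne\emptyset$. The problem $\BIJ_k$ asks the same for square term
maps of size $k$, and $\BIJ$ for square term maps of any size. In
\cite{Riis} every variable is required to occur in an instance of
$\BIJ_k$. This is harmless, since a square term map which omits a
variable is never bijective.
\end{dfn}

\subsection{Two theorems on finite models}
\label{s22}

Our source of undecidability is the {\it word problem for finite
semigroups}. The next theorem is due to Gurevich \cite{Gure}; see also
Gurevich and Lewis \cite{GuLe}. Write $S^+$ for the semigroup of
nonempty words in a set~$S$.

\begin{thm}
No algorithm decides, given a finite set $S$ and words
$u_0,v_0,\ldots,u_l,v_l$ in $S^+$, whether there is a homomorphism
$\phi$ from $S^+$ to a finite semigroup with
\begin{equation}
\phi(u_0)\ne\phi(v_0)\quad\text{and}\quad
\phi(u_i)=\phi(v_i)\quad\text{for $i=1,\ldots,l$.}
\label{wordeq}
\end{equation}
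\label{gurevich}
\end{thm}

We shall often use the following standard operation.

\begin{dfn}
The {\it switching function} on a set $A$ is the map $A^4\to A$ which
sends $(p,q,u,v)$ to $u$ if $p=q$, and to $v$ if~$p\ne q$.
\end{dfn}

We call $X\subseteq\{2,3,\ldots\}$ a {\it first-order spectrum} if it
is the set of sizes $n\ge 2$ of the finite models of some first-order
sentence. McKenzie \cite{McKe} compared these with the spectra of
identities. His result is needed only in \S\ref{s51}. We recall a proof
of it in the form we use.

\begin{thm}
Let $X$ be a first-order spectrum which is closed under multiplication.
Then there are a signature and a finite set of identities $E$ such that
$X$ is the set of sizes of the algebras satisfying~$E$.
\label{mckenzie}
\end{thm}

\begin{proof}
On a set with at least two elements, any relation can be written as an
equation between two new functions. After also adding Skolem functions,
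we may suppose $X$ is the spectrum of a sentence $\forall x\,\psi$,
with $\psi$ a Boolean combination of equations over a signature
$\Sigma$. Take a new symbol $e$ of arity $4$ and new variables
$p,q,u,v,w$, and define terms recursively by
\begin{gather*}
D_{f=g}(u,v)=e(f,g,u,v),\qquad D_{\neg\chi}(u,v)=D_\chi(v,u),\\
D_{\chi\wedge\chi'}(u,v)=D_\chi\bigl(D_{\chi'}(u,v),v\bigr).
\end{gather*}
If $e$ is the switching function, then $D_\psi(u,v)$ equals $u$ where
$\psi$ holds and $v$ elsewhere. Abbreviate $e(p,q,u,v)$ to $u\cdot v$,
and let $E$ consist of
\begin{gather}
D_\psi(u,v)=u,\qquad e(p,p,u,v)=u,\qquad e(p,q,p,q)=q,
\label{mk1}\\
u\cdot u=u,\qquad (u\cdot v)\cdot w=u\cdot w=u\cdot(v\cdot w),
\label{mk2}\\
s(u_1\cdot v_1,\ldots,u_j\cdot v_j)=s(u_1,\ldots,u_j)\cdot
s(v_1,\ldots,v_j),
\label{mk3}
\end{gather}
where $s$ runs over $\Sigma\cup\{e\}$. A model of $\forall x\,\psi$
satisfies $E$ when we take $e$ to be the switching function. So every
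size in $X$ occurs.

Conversely, an algebra satisfying $E$ is a product of directly
indecomposable algebras $B$, which also satisfy $E$. Fix $p,q\in B$.
Equations \eqref{mk2} and \eqref{mk3} say that $u\cdot v$ is a
decomposition operation on $B$, see \cite[\S 4.4]{MMT}. As $B$ is
indecomposable, it is one of the two projections $B^2\to B$. By
\eqref{mk1} it is the first if $p=q$, and the second if $p\ne q$. Thus
$e^B$ is the switching function, and $D_\psi(u,v)=u$ shows that $B$ is
a model of $\forall x\,\psi$. Hence $|B|\in X$, and the product of
these sizes lies in~$X$.
\end{proof}

\section{Conditions expressible by bijectivity}
\label{s3}

Our aim in this section is to translate identities and inequations into
the bijectivity of one term map. Section \ref{s31} gives two elementary
constructions. In \S\ref{s32} we bound the number of solutions of an
equation, which already yields inequations in one variable. Identities
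are treated in~\S\ref{s33}.

\subsection{Elementary constructions}
\label{s31}

Several bijectivity conditions can be merged without increasing the
number of variables.

\begin{lem}
Let $\bs t_1,\ldots,\bs t_l$ be square term maps over $\Sigma$, of
sizes at most $k$. Then one can construct a square term map $\bs t$ of
size $k$ over $\Sigma$ such that, for each $\Sigma$-algebra $A$, the
map $\bs t^A$ is bijective if and only if\/ $\bs t_1^A,\ldots,\bs t_l^A$
are all bijective.
\label{merge}
\end{lem}

\begin{proof}
If $\bs t_i$ has size $j<k$, append the outputs $x_{j+1},\ldots,x_k$.
This does not affect bijectivity. Now form $\bs t$ by substitution, so
that $\bs t^A=\bs t_1^A\circ\cdots\circ\bs t_l^A$. If each factor is
bijective then so is $\bs t^A$. The converse holds because $A^k$ is
finite, and the image of a composite is no larger than the image of any
factor.
\end{proof}

Riis \cite{Riis} reduces $\BIJ_3$ to $\PD_r$ for $r\ge 3$. There is
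also a reduction from perfect dispersion to square bijectivity, which
shows that $\PD_r$ and $\BIJ_r$ are equivalent for every~$r$.

\begin{prop}
From a term map $\bs t$ with $r$ outputs one can construct a square
term map $\bs t'$ of size $r$ with $\Disp_n(\bs t')=\Disp_n(\bs t)$ for
all\/~$n\ge 2$.
\label{square}
\end{prop}

\begin{proof}
Let $\bs t$ have inputs $x_1,\ldots,x_k$. Take new symbols
$s_1,\ldots,s_k$ of arity $r$, and obtain $\bs t'$ by substituting
$s_i(y_1,\ldots,y_r)$ for $x_i$. The image of $\bs t'$ always lies in
the image of $\bs t$. For any interpretation of the old symbols the two
images can be made equal, by choosing $(s_1^A,\ldots,s_k^A):A^r\to A^k$
to be a section of $\bs t^A$ over its image.
\end{proof}

\subsection{Bounding the number of solutions of an equation}
\label{s32}

Riis \cite[\S 1]{Riis} shows that
$\bigl(f(x,y),f(x,z),f(y,w),f(z,w)\bigr)$ is never bijective, because
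the $n^3$ inputs with $y=z$ have at most $n^2$ images. We apply the
same pigeonhole argument to an equation between compound terms. The
number of solutions then depends on the algebra, so we obtain a
constraint on the algebra, and this constraint can be met.

\begin{dfn}
For a signature $\Sigma$, let $\widehat\Sigma$ be $\Sigma$ together
with a new symbol $d$ of arity $4$ and a new unary symbol $\nu$. Call a
$\widehat\Sigma$-algebra $A$ {\it standard} if $d^A$ is the switching
function and $\nu^A$ has no fixed points. As algebras have at least two
elements, every $\Sigma$-algebra becomes a standard
$\widehat\Sigma$-algebra for a suitable choice of~$d^A,\nu^A$.

Let $k\ge 3$, let $\alpha,\beta$ be terms over $\widehat\Sigma$ in
$x=(x_1,\ldots,x_k)$, and let $\bs\theta=(\theta_1,\ldots,\theta_k)$ be
a square term map over $\widehat\Sigma$. Using new variables $p,q$, put
\[
F(p,q,x)=d\bigl(p,\,q,\,d(p,\alpha,\theta_1,\theta_3),\,\theta_2\bigr).
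\]
Define a square term map of size $k$ by
\begin{equation}
\bs C(\alpha,\beta,\bs\theta)=\bigl(F(\alpha,\alpha,x),\,
F(\alpha,\beta,x),\,F(\beta,\beta,x),\,\theta_4,\ldots,\theta_k\bigr).
\label{Cdef}
\end{equation}
\end{dfn}

In the next proposition, part (a) holds for {\it every} interpretation
of $d$ and $\nu$. This matters, as we have no way of requiring an
algebra to be standard.

\begin{prop}
Write $\bs C=\bs C(\alpha,\beta,\bs\theta)$. Let $A$ be a
$\widehat\Sigma$-algebra of size $n$, and put
$Z=\{a\in A^k:\alpha^A(a)=\beta^A(a)\}$.
\begin{itemize}
\item[\rm(a)] If\/ $\bs C^A$ is bijective then $|Z|\le n^{k-2}$.
\item[\rm(b)] If $A$ is standard, and $\theta_1^A=\theta_2^A=\theta_3^A$
on $Z$, then $\bs C^A=\bs\theta^A$.
\end{itemize}
\label{count}
\end{prop}

\begin{proof}
For $a\in Z$, the first three coordinates of $\bs C^A(a)$ are values of
$F^A$ at one and the same point. So $\bs C^A$ maps $Z$ into $\{b\in
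A^k:b_1=b_2=b_3\}$. This set has $n^{k-2}$ elements, which gives~(a).

Suppose $A$ is standard. Then $F^A(p,q,a)$ equals $\theta_2^A(a)$ if
$p\ne q$, equals $\theta_1^A(a)$ if $p=q=\alpha^A(a)$, and equals
$\theta_3^A(a)$ if $p=q\ne\alpha^A(a)$. Hence $\bs
C^A(a)=\bs\theta^A(a)$ for $a\notin Z$, by \eqref{Cdef}. For $a\in Z$
the first three coordinates of $\bs C^A(a)$ all equal $\theta_1^A(a)$,
and by hypothesis so do those of $\bs\theta^A(a)$. This gives~(b).
\end{proof}

Take $k=3$ and $\bs\theta=(x_1,x_2,x_3)$, and suppose $\alpha,\beta$
involve no variable but $x_1$. Then $Z=Y\times A^2$ for some
$Y\subseteq A$. Since $n\ge 2$, the bound $|Z|\le n$ forces $Y$ to be
empty. If $Y$ is empty, the condition on $Z$ in (b) is vacuous. Thus we
have:

\begin{cor}
Let $f,g$ be terms over $\Sigma$ in the variable $x_1$, and put $\bs
C=\bs C\bigl(f,g,(x_1,x_2,x_3)\bigr)$. Every $\widehat\Sigma$-algebra
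$A$ with $\bs C^A$ bijective satisfies $f\ne g$. If $A$ is standard and
satisfies $f\ne g$, then $\bs C^A$ is bijective.
\label{ineq}
\end{cor}

\subsection{Extension to identities}
\label{s33}

To force $f=g$, we make $f(a)$ and $g(a)$ witnesses of a relation which
has only one witness for each $a$. Mitchell \cite{Mitc} and Chandra and
Vardi \cite{ChVa} combine existence and uniqueness statements in a
similar way to encode word problems in database dependencies. Here
uniqueness will come from Proposition~\ref{count}.

\begin{dfn}
Let $m\ge 1$, and let $f,g$ be terms over $\Sigma$ in
$x=(x_1,\ldots,x_m)$. Take two more variables $y,z$, and put
\[
w(x,y,z)=d\bigl(y,f,z,\nu(x_1)\bigr),\qquad
\tau(x,y)=d\bigl(y,f,x_1,d(y,x_1,f,y)\bigr).
\]
Define square term maps of size $m+2$, with inputs $(x,y,z)$, by
\begin{align*}
\bs P&=\bigl(x_1,\ldots,x_m,\,w(x,f,y),\,w(x,g,z)\bigr),\\
\bs Q&=\bs C\bigl(w(x,y,z),\,x_1,\,\bs\theta\bigr),\quad\text{where}\quad
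\bs\theta=\bigl(x_1,\tau(x,y),z,x_2,\ldots,x_m\bigr).
\end{align*}
\label{PQdef}
\end{dfn}

\begin{prop}
In Definition \ref{PQdef}, let $A$ be a $\widehat\Sigma$-algebra.
\begin{itemize}
\item[\rm(a)] If\/ $\bs P^A$ and $\bs Q^A$ are bijective then $A$
satisfies $f=g$.
\item[\rm(b)] If $A$ is standard and satisfies $f=g$, then $\bs P^A$
and $\bs Q^A$ are bijective.
\end{itemize}
\label{ident}
\end{prop}

\begin{proof}
Let $n=|A|$, and write
\[
Z=\bigl\{(a,b,c)\in A^m\times A\times A:w^A(a,b,c)=a_1\bigr\}.
\]
For (a), fix $a\in A^m$. The point $(a,a_1,a_1)$ has a preimage under
$\bs P^A$, necessarily of the form $(a,b,c)$. By the definition of $\bs
P$ this means that
\begin{equation}
\bigl(a,f^A(a),b\bigr)\in Z\quad\text{and}\quad
\bigl(a,g^A(a),c\bigr)\in Z.
\label{twopoints}
\end{equation}
So all $n^m$ fibres of the projection $Z\to A^m$ are nonempty. On the
other hand, Proposition \ref{count}(a) applied to $\bs Q$ gives $|Z|\le
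n^m$. Therefore each fibre is a single point. The two points in
\eqref{twopoints} lie in the same fibre, so~$f^A(a)=g^A(a)$.

For (b), as $A$ is standard we have
\[
w^A(a,b,c)=\begin{cases} c, & b=f^A(a),\\
\nu^A(a_1), & b\ne f^A(a).\end{cases}
\]
Since $f^A=g^A$, it follows that $\bs P^A$ is the identity map. Since
$\nu^A(a_1)\ne a_1$, it also follows that $Z=\{(a,f^A(a),a_1):a\in
A^m\}$.

For fixed $a$, the map $b\mapsto\tau^A(a,b)$ exchanges $f^A(a)$ with
$a_1$ and fixes every other element. It is the identity if
$f^A(a)=a_1$. Hence $\bs\theta^A$ is bijective, and at the point
$(a,f^A(a),a_1)$ its first three coordinates all equal $a_1$.
Proposition \ref{count}(b) now gives $\bs Q^A=\bs\theta^A$, so $\bs
Q^A$ is bijective.
\end{proof}

Given finitely many identities and inequations, we apply Proposition
\ref{ident} or Corollary \ref{ineq} to each, and merge the results by
Lemma \ref{merge}. Each construction increases the size of a circuit
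only polynomially. This proves the main result of the section.

\begin{thm}
Let $m\ge 1$, and let $E$ be a finite set consisting of identities in
$x_1,\ldots,x_m$ and inequations in $x_1$, over a signature $\Sigma$.
Then one can construct in polynomial time a square term map $\bs t_E$
of size $m+2$ over $\widehat\Sigma$, such that for every
$\widehat\Sigma$-algebra~$A$:
\begin{itemize}
\item[\rm(a)] if\/ $\bs t_E^A$ is bijective then $A$ satisfies $E$; and
\item[\rm(b)] if $A$ is standard and satisfies $E$, then $\bs t_E^A$ is
bijective.
\end{itemize}
In particular, $\Spec(\bs t_E)$ is the set of sizes of the
$\Sigma$-algebras satisfying~$E$.
\label{encode}
\end{thm}

We make two comments on the construction.
\begin{itemize}
\item It needs {\it nonlinear} operations. Consider $\bs
C\bigl(x_1,\nu(x_1),(x_1,x_2,x_3)\bigr)$, which is bijective on every
standard algebra by Proposition \ref{count}(b). If $A$ is an abelian
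group and $d^A,\nu^A$ are affine, then the differences between its
three outputs depend only on $x_1$. The pair of differences takes at
most $|A|$ values, where a bijection would give $|A|^2$. So no
scalar-linear or matrix-linear interpretation makes this term map
bijective.
\item It needs {\it exact} bijectivity. In a standard algebra the set
$Z$ in Proposition \ref{ident} has density $n^{-2}$, so our argument
says nothing about maps which are bijective up to a small constant
proportion of inputs.
\end{itemize}

\section{Undecidability in three variables}
\label{s4}

For $m=1$, Theorem \ref{encode} produces term maps of size $3$. In
\S\ref{s41} we observe that identities in one variable are enough to
express the problem in Theorem \ref{gurevich}. Section \ref{s42}
replaces all the symbols by a single binary one, and \S\ref{s43} draws
the consequences.

\subsection{Finite semigroups}
\label{s41}

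\begin{dfn}
Let $S$ and $u_0,v_0,\ldots,u_l,v_l$ be as in Theorem \ref{gurevich}.
Regard the elements of $S$ as unary symbols, take one more unary symbol
$h$, and set $\Sigma=S\cup\{h\}$. A word $u=s_1\cdots s_j$ in $S^+$
gives a term $u(x_1)=s_1(\cdots s_j(x_1)\cdots)$. Let $E$ consist of
\[
u_0\bigl(h(x_1)\bigr)\ne v_0\bigl(h(x_1)\bigr)\quad\text{and}\quad
u_i(x_1)=v_i(x_1)\quad\text{for $i=1,\ldots,l$.}
\]
Then Theorem \ref{encode} gives a square term map $\bs t_E$ of size
$3$. All of its symbols except $d$ are unary.
\label{semidef}
\end{dfn}

\begin{prop}
If no homomorphism from $S^+$ to a finite semigroup satisfies
\eqref{wordeq}, then $\Spec(\bs t_E)=\emptyset$. If there is such a
homomorphism, then for all large $n$ there is a standard algebra $A$ of
size $n$ with $\bs t_E^A$ bijective.
\label{semi}
\end{prop}

\begin{proof}
Suppose $\bs t_E^A$ is bijective for some algebra $A$. Then $A$
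satisfies $E$, by Theorem \ref{encode}(a). So $u\mapsto u^A$ is a
homomorphism satisfying \eqref{wordeq}, from $S^+$ to the finite
semigroup of maps $A\to A$. This proves the first part.

Now let $\phi:S^+\to M$ satisfy \eqref{wordeq}, with $M$ finite. Adjoin
a new identity element $1$ to $M$ to form a monoid $M^1$, and let $A$
be any finite set containing $M^1$. For $s\in S$, put $s^A(a)=\phi(s)a$
if $a\in M^1$, and $s^A(a)=a$ otherwise. Put $h^A(a)=1$ for all $a$.
Then for each word $u$, the map $u^A$ is left multiplication by
$\phi(u)$ on $M^1$ and the identity elsewhere, and
$u^A(h^A(a))=\phi(u)$. Thus $A$ satisfies $E$. Choosing $d^A,\nu^A$ to
make $A$ standard, we may apply Theorem~\ref{encode}(b).
\end{proof}

\subsection{Reduction to one binary operation}
\label{s42}

Proposition \ref{semi} uses only unary maps and the switching function.
We shall express these by terms in one binary operation $*$. On any
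given finite set this is possible by Webb's theorem \cite{Webb} that a
single binary operation generates all others, but we need terms which
{\it do not depend on the set or on the maps}. As in Webb's
construction, $x*x$ will be a cyclic shift. We also split elements into
two digits and pair them up again, in the manner of
Sierpi\'nski~\cite{Sier}.

\begin{prop}
Given $N\ge 1$, one can construct terms $T_1(x),\ldots,T_N(x)$ and
$D(p,q,u,v)$ in one binary symbol $*$ with the following property. Let
$A$ be a set of size $n$, where $n\ge 9\lceil\sqrt n\,\rceil+N+16$, and
let $\phi_1,\ldots,\phi_N:A\to A$ be any maps. Then there is an
operation $*$ on $A$ for which $T_i^A=\phi_i$ for all $i$, and $D^A$ is
the switching function.
\label{binary}
\end{prop}

\begin{proof}
Identify $A$ with $\Z/n\Z=\{0,\ldots,n-1\}$. Put $m=\lceil\sqrt
n\,\rceil$, so that $m\ge 2$, and $B=\{0,\ldots,m-1\}$. Each $a\in A$
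is uniquely an integer $a'+ma''$ with $a',a''\in B$. Write $[\,\cdot\,]$
for the truth value $0$ or $1$ of a statement, and define maps $A^2\to
A$ by
\begin{align*}
\gamma_1(a,b)&=[a'=b'], & \gamma_2(a,b)&=[a''=b''],\\
\gamma_3(a,b)&=a'b', & \gamma_4(a,b)&=a'b'',\\
\gamma_5(a,b)&=(1-a')b', & \gamma_6(a,b)&=(1-a')b'',\\
\gamma_7(a,b)&=a'+b', & \gamma_8(a,b)&=a'+mb'.
\end{align*}
Then $e=\gamma_3\bigl(\gamma_1(p,q),\gamma_2(p,q)\bigr)$ equals
$[p=q]$. Hence
\begin{equation}
\gamma_8\Bigl(\gamma_7\bigl(\gamma_3(e,u),\gamma_5(e,v)\bigr),\,
\gamma_7\bigl(\gamma_4(e,u),\gamma_6(e,v)\bigr)\Bigr)
\label{switcheq}
\end{equation}
equals $u'+mu''=u$ if $p=q$, and $v'+mv''=v$ otherwise. That is,
\eqref{switcheq} is the switching function.

Each $\gamma_j$ depends on only one digit of each argument. So we can
write $\gamma_j(a,b)=G_j\bigl(\lambda_j(a),\mu_j(b)\bigr)$ for maps
$\lambda_j,\mu_j:A\to B$ and $G_j:B^2\to A$. Lengthen the list of unary
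maps by setting
\[
\phi_{N+j}=\lambda_j\quad\text{and}\quad
\phi_{N+8+j}=\mu_j+jm\quad\text{for $j=1,\ldots,8$.}
\]
We prescribe the following values of $*$, and choose the others
arbitrarily:
\begin{align}
a*a&=a+1 &&\text{for $a\in A$,}
\label{op1}\\
(a+i)*a&=\phi_i(a) &&\text{for $a\in A$ and $1\le i\le N+16$,}
\label{op2}\\
a*(b+jm)&=G_j(a,b) &&\text{for $a,b\in B$ and $1\le j\le 8$.}
\label{op3}
\end{align}

To see that no value is prescribed twice, consider the second argument
minus the first, modulo $n$. This is $0$ in \eqref{op1}, it is $n-i$ in
\eqref{op2}, and it lies between $1$ and $9m-1$ in \eqref{op3}. As
$n-N-16\ge 9m$, the three families are disjoint, and a pair in
\eqref{op2} determines $i$ and $a$. A pair in \eqref{op3} determines
$a,b$ and $j$, because $b+jm<9m\le n$.

Now define terms
\[
\eta(x)=x*x,\qquad T_i(x)=\eta^i(x)*x,\qquad
\Gamma_j(x,y)=T_{N+j}(x)*T_{N+8+j}(y),
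\]
where $\eta^i$ is the $i$-fold iterate of $\eta$. Equations \eqref{op1}
and \eqref{op2} give $T_i^A=\phi_i$ for $1\le i\le N+16$, and then
\eqref{op3} gives $\Gamma_j^A=\gamma_j$. Let $D$ be the term obtained
by writing $\Gamma_j$ in place of $\gamma_j$ in $e$ and in
\eqref{switcheq}. All these terms depend only on~$N$.
\end{proof}

We can now prove our main theorem.

\begin{thm}
No algorithm decides, given three terms in three variables and one
binary symbol, whether they define a bijection $A^3\to A^3$ for some
algebra $A$. This remains true for instances whose spectrum is promised
either to be empty or to contain all large integers.
\label{main}
\end{thm}

\begin{proof}
Start with an instance of the problem in Theorem \ref{gurevich}, and
form $\bs t_E$ as in Definition \ref{semidef}. Its signature
$\widehat\Sigma$ consists of $d$ and $N=|S|+2$ unary symbols. Replace
the unary symbols by the terms $T_1,\ldots,T_N$ of Proposition
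\ref{binary}, and $d$ by $D$. This yields a square term map $\bs t$ of
size $3$ in the symbol $*$, which is computable from the instance.

For any operation $*$ on a set $A$, the functions $T_i^A$ and $D^A$
make $A$ into a $\widehat\Sigma$-algebra with $\bs t_E^A=\bs t^A$.
Hence $\Spec(\bs t)\subseteq\Spec(\bs t_E)$. So if \eqref{wordeq} has
no solution, then $\Spec(\bs t)=\emptyset$ by Proposition~\ref{semi}.

If \eqref{wordeq} has a solution, then for all large $n$ Proposition
\ref{semi} gives a standard algebra $A$ of size $n$ with $\bs t_E^A$
bijective. Once $n\ge 9\lceil\sqrt n\,\rceil+N+16$, Proposition
\ref{binary} gives an operation $*$ on $A$ for which $T_i^A$ and $D^A$
are the operations of this algebra. Then $\bs t^A=\bs t_E^A$ is
bijective. Thus $\Spec(\bs t)$ contains all large $n$. An algorithm
distinguishing the two cases would contradict Theorem~\ref{gurevich}.
\end{proof}

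\subsection{Consequences for dispersion}
\label{s43}

Let $\bs t$ be square of size $3$, let $k\ge 3$, and append the outputs
$x_4,\ldots,x_k$ to obtain $\bs t'$. Then $\Disp_n(\bs
t')=n^{k-3}\Disp_n(\bs t)$. This equals $n^k$ if $n\in\Spec(\bs t)$,
and is at most $n^k-n^{k-3}$ for all other $n\ge 2$. So Theorem
\ref{main} gives:

\begin{cor}
The problems $\BIJ$, $\BIJ_k$ and $\PD_k$ are undecidable for all $k\ge
3$. If $k\ge 3$ and $H$ is any function with $n^k-n^{k-3}<H(n)\le n^k$,
then it is undecidable whether a term map $\bs t$ has $\Disp_n(\bs
t)\ge H(n)$ for all large $n$. These statements hold for terms in one
binary symbol.
\end{cor}

For each $n$ one can test whether $n\in\Spec(\bs t)$ by trying all
operations on $n$ elements. A computable bound for the least element of
the spectrum would therefore decide $\BIJ_3$. Hence:

\begin{cor}
Among square term maps $\bs t$ of size $3$ in one binary symbol with
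nonempty spectrum, the least element of\/ $\Spec(\bs t)$ is not bounded
by any computable function of the length of\/~$\bs t$.
\end{cor}

\section{Spectra and complexity}
\label{s5}

Theorem \ref{encode} keeps track of the size of each algebra, so it
yields more than undecidability. Allowing any number of variables, we
classify spectra in \S\ref{s51}, and find the complexity of bijectivity
on a fixed set in \S\ref{s52}. Section \ref{s53} concerns the case we
leave open.

\subsection{Which sets are spectra}
\label{s51}

Riis \cite{Riis} proved that spectra of term maps are closed under
multiplication. Apart from first-order definability, this is the only
restriction.

\begin{thm}
For $X\subseteq\{2,3,\ldots\}$ the following are equivalent:
\begin{itemize}
\item[\rm(i)] $X$ is the spectrum of a term map;
\item[\rm(ii)] $X$ is the spectrum of a square term map;
\item[\rm(iii)] $X$ is a first-order spectrum, and is closed under
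multiplication.
\end{itemize}
\label{spectra}
\end{thm}

\begin{proof}
Parts (i) and (ii) are equivalent by Proposition \ref{square}.
Surjectivity of $\bs t^A$ is expressed by the sentence $\forall
y\,\exists x\,\bigwedge_i t_i(x)=y_i$, and it passes from $A$ and $B$
to $A\times B$. So (i) implies (iii). If (iii) holds, take the
identities $E$ of Theorem \ref{mckenzie}. Then $\Spec(\bs t_E)=X$ by
Theorem \ref{encode}, which gives~(ii).
\end{proof}

By Jones and Selman \cite{JoSe}, $X$ is a first-order spectrum if and
only if membership of $n$ in $X$ is recognized by a nondeterministic
Turing machine in time polynomial in $n$. So, for example, there are
square term maps whose spectra are the powers of $10$, the composite
numbers, and the sums of two squares, taking only integers $n\ge 2$ in
each case.

\subsection{Sets of fixed size}
\label{s52}

We use the following problem, satisfiability of {\it dependency
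quantified Boolean formulae}. One is given a Boolean formula
$\psi(x_1,\ldots,x_m,y_1,\ldots,y_l)$ and subsets
$I_1,\ldots,I_l\subseteq\{1,\ldots,m\}$. The question is whether there
are Boolean functions $f_i$ of the variables $x_j$ with $j\in I_i$,
such that substituting $f_i$ for $y_i$ makes $\psi$ identically true.
Peterson, Reif and Azhar \cite{PRA} show that this is
NEXPTIME-complete.

\begin{thm}
Fix $n\ge 2$. Then deciding whether $n\in\Spec(\bs t)$, for a square
term map $\bs t$ given as a circuit over an arbitrary signature, is
{\rm NEXPTIME}-complete.
\end{thm}

\begin{proof}
In exponential time one can guess the tables of the operations and
evaluate $\bs t$ on all inputs. So the problem lies in NEXPTIME.

For hardness, take $\psi,I_1,\ldots,I_l$ as above, with $m\ge 1$, and
write $\psi$ as a circuit of {\sc nand} gates. Let $\Sigma$ consist of
constants $c_1,\ldots,c_n$, a binary symbol $g$, and symbols $f_i$ of
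arity $|I_i|$. Let $\Psi$ be the term obtained from $\psi$ by writing
$g$ for each gate and $f_i\bigl((x_j)_{j\in I_i}\bigr)$ for $y_i$. Let
$E$ consist of
\begin{gather*}
c_i\ne c_j\quad\text{for $i\ne j$,}\qquad \Psi=c_1,\\
g(c_1,c_1)=c_2,\qquad g(c_i,c_j)=c_1\quad\text{for $(i,j)\ne(1,1)$.}
\end{gather*}

If $A$ has size $n$ and satisfies $E$, the constants list its elements.
Call $c_1$ {\it true} and all other elements {\it false}. Then $g^A$
induces {\sc nand} on truth values. Restricting $f_i^A$ to arguments in
$\{c_1,c_2\}$ and taking truth values gives Boolean functions which
make $\psi$ identically true. Conversely, given such Boolean functions,
let $f_i^A$ apply the $i$th of them to the truth values of its
arguments, and return $c_1$ for true and $c_2$ for false. This defines
an algebra of size $n$ satisfying $E$. By Theorem \ref{encode}, the
answer to our instance is yes exactly when $n\in\Spec(\bs t_E)$, and
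$\bs t_E$ is computed in polynomial time.
\end{proof}

\subsection{The case of two variables}
\label{s53}

Together with Riis' result for one output, Theorem \ref{main} settles
whether $\BIJ_k$ and $\PD_k$ are decidable for every $k\ne 2$. For
$k=2$ the two problems are equivalent by Proposition \ref{square}, but
we do not know whether they are decidable. Our argument fails there
because Proposition \ref{count} needs three outputs to coincide. With
only two, it gives the bound $|Z|\le n^{k-1}$, which is too weak for
Proposition~\ref{ident}.

One might hope that with two outputs the minimum cut already decides
the question. It does not, at least when constants are allowed. Take a
binary symbol $f$ and constants $c,c'$, and put
\[
u=f\bigl(f(x,c),y\bigr),\quad u'=f\bigl(f(x,c'),y\bigr),\quad
t_1=f(u,u'),\quad t_2=f(t_1,u').
\]
The graph of subterms contains the disjoint paths $x,f(x,c),u,t_1$ and
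$y,u',t_2$. So the minimum cut of $\bs t=(t_1,t_2)$ has size~$2$.

However, $\bs t$ is the composite of the three term maps $(u,u')$,
$\bigl(f(x,y),y\bigr)$ and $\bigl(x,f(x,y)\bigr)$. If $\bs t^A$ were
bijective then all three would be. The last two would make $f^A$
injective in each argument. The first would take a value on the
diagonal of $A^2$, and cancelling twice would give $c^A=(c')^A$. But
then $u^A=(u')^A$, so the first map would not be surjective.
Thus~$\Spec(\bs t)=\emptyset$.

\end{document}
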